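\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\un}{un}
\DeclareMathOperator{\df}{def}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal O}

\begin{document}

\title{Smallest Unbent Collections of Orthogonal Drawings\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Most plane graphs cannot be drawn orthogonally without bends. One remedy is to show an \emph{unbent collection}, that is, several orthogonal drawings such that every edge is straight in at least one of them. The smallest size of such a collection is the \emph{unbent number}.

Anti\'c et al.\ proved that every plane graph of maximum degree~4 has unbent number at most~3, and observed that unbent number~1 can be recognized efficiently. They left open how to decide whether two drawings suffice.

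We settle this problem by computing the unbent number of an $n$-vertex plane graph of maximum degree~4 in $\Oh(n^2\log^2 n)$ time. A smallest collection can be constructed in polynomial time. The algorithm rests on a structural result: a graph needs three drawings only if it contains a subgraph of bounded treewidth that is responsible for this.
\end{abstract}

\section{Introduction}

In an orthogonal drawing, every edge is a chain of horizontal and vertical segments. A straight edge is the easiest kind to follow, but already a triangle forces a bend. The classical response is to keep the number of bends small. Tamassia~\cite{tam} showed that for a fixed planar embedding this is a minimum-cost flow problem. If the embedding may be chosen, then even the existence of a drawing without bends is $\mathcal{NP}$-hard to decide~\cite{gt}.

A more recent response is to show the same graph several times, so that each edge looks good at least once. Hlin\v{e}n\'y and Masa\v{r}\'ik~\cite{hm} proposed this for crossings, and Anti\'c, Liotta, Masa\v{r}\'ik, Ortali, Pfretzschner, Stumpf, Wolff and Zink~\cite{antic} carried it over to bends. Given a plane graph $G$ of maximum degree~4, they ask for a smallest set of planar orthogonal drawings with the given embedding such that every edge is straight in at least one of them. Its size is the \emph{unbent number} $\un(G)$.

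Anti\'c et al.\ show that every forest in $G$ can be drawn straight, which gives $\un(G)\le 3$. The bound is attained, for example by the octahedron. Whether $\un(G)=1$ can be tested with Tamassia's network. They single out the distinction between 2 and 3 as the remaining challenge and give a partial answer. Two drawings suffice if $G$ is the union of two forests. In general, they suffice if and only if $G$ has a so-called balanced 2-edge-coloring, but no efficient way to find such a coloring was known. They also prove that minimizing the total number of bends in an unbent collection is $\mathcal{NP}$-hard. Biedl~\cite{biedl} showed that two drawings always suffice if crossings are allowed. Thus the difficulty is specific to planar drawings.

\paragraph{Contribution and Outline.}
We give the first polynomial-time algorithm for the unbent number. It applies to all plane graphs of maximum degree~4 and runs in $\Oh(n^2\log^2 n)$ time.

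Our strategy is as follows. We first reduce the problem to \emph{cores}, the minimal subgraphs that are not the union of two forests. A core has just one or two edges more than two spanning trees. An exchange argument shows that it suffices to look for two spanning trees such that each remaining edge closes a cycle that can be drawn straight. This leaves at most two numerical conditions, which dynamic programming can handle if the treewidth is bounded.

For large treewidth we show that the answer is always positive. A face with $k\ge4$ edges can be combined with $k-4$ adjacent triangles to a region whose boundary can be drawn straight, and a counting argument yields many faces with enough adjacent triangles. However, such a boundary is of no use to us if deleting its edges disconnects the graph. This can happen at separation pairs, and most of the work goes into avoiding it.

Section~\ref{sec:pre} contains preliminaries. We reduce the problem to cores in Section~\ref{sec:cores} and give two criteria for cores in Section~\ref{sec:covers}. Section~\ref{sec:large} treats cores with large treewidth, and Section~\ref{sec:algo} presents the algorithm.

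\section{Preliminaries}
\label{sec:pre}

We fix our notation and state the known results that we use.

\subsection{Plane Graphs and Drawings}

A \emph{plane 4-graph} $G=(V,E)$ is a simple graph of maximum degree at most~4 with a planar embedding and a designated outer face. A \emph{drawing} is a planar orthogonal drawing that respects both. Different connected components can be drawn separately and scaled to fit into the right faces. Hence we assume that $G$ is connected and has an edge.

We denote the dual graph by $G^\star$ and the duals of the edges in $S\subseteq E$ by $S^\star$. Recall that $(V,E\setminus S)$ is connected if and only if $S^\star$ contains no cycle. The number of edges induced by a vertex set $X$ is $e(X)$.

\subsection{Charges and Balanced Cycles}

Every vertex $v$ has $4-\deg(v)$ \emph{free angles}. An \emph{angle assignment} $\alpha$ distributes them among the corners at $v$, and a corner that receives $j$ free angles has size $(1+j)\cdot90^\circ$. Let $\alpha(f)$ be the number of free angles in the face $f$ and let $|f|$ be the length of its boundary walk. The \emph{charge} of $f$ is
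\[
q_\alpha(f)=\begin{cases}\alpha(f)+4-|f|&\text{if $f$ is an inner face,}\\ \alpha(f)-4-|f|&\text{if $f$ is the outer face.}\end{cases}
\]
By Euler's formula, the charges sum to~0.

Orient the edges arbitrarily. We sum a function $r\colon E\to\mathbb Z$ along a walk by counting backward edges negatively. It is \emph{feasible} for $\alpha$ if its sum along the boundary of each face $f$, traversed with $f$ on the right, is $q_\alpha(f)$. In a drawing with angles $\alpha$, the number of right bends minus the number of left bends is a feasible function. Conversely, every feasible $r$ is realized by a drawing with angles $\alpha$ in which each edge $e$ has $|r(e)|$ bends~\cite{tam}.

A set of faces is \emph{neutral} if its charges sum to~0. A cycle is \emph{balanced} if the set of faces in its interior is neutral. An edge set is \emph{balanced} if all its cycles are. These notions refer to a given $\alpha$. The next lemma is the basis of the characterization by Anti\'c et al.~\cite{antic}; we include its short proof.

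\begin{lemma}\label{lem:straight}
For an angle assignment $\alpha$ and a set $S\subseteq E$, the following are equivalent.
\begin{compactenum}[(1)]
\item There is a drawing with angles $\alpha$ in which all edges of $S$ are straight.
\item Every connected component of $G^\star-S^\star$ is neutral.
\item The set $S$ is balanced.
\end{compactenum}
\end{lemma}
\begin{proof}
A feasible function that vanishes on $S$ is an uncapacitated integer flow in $G^\star-S^\star$ with demands $q_\alpha$. Such a flow exists if and only if (2) holds. Hence (1) and (2) are equivalent, and a feasible function $r$ always exists.

The clockwise sum of $r$ along a cycle is the total charge in its interior, so (1) implies (3). If (3) holds, then there is a function $\pi\colon V\to\mathbb Z$ with $r(uv)=\pi(v)-\pi(u)$ for all $uv\in S$. Subtracting $\pi(v)-\pi(u)$ on every edge $uv$ of $G$ keeps $r$ feasible and makes it vanish on $S$.
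\end{proof}

Thus $\un(G)\le2$ if and only if $E$ is the union of two sets, each balanced for some angle assignment. We need one more observation. Let $\beta_v\cdot90^\circ$ be the interior angle of a cycle $C$ at its vertex $v$. In any drawing $C$ is a simple polygon, so the charge in its interior is $4-\sum_{v\in C}(2-\beta_v)$. Hence \emph{whether $C$ is balanced depends only on its own angles}.

\subsection{Forests, SPQR-Tree and Treewidth}
\label{sec:tools}

A multigraph is the union of two forests if and only if $e(X)\le2|X|-2$ for every nonempty vertex set $X$~\cite{nw}. More generally, the common ground set of two matroids with rank functions $r_1$ and $r_2$ can be partitioned into an independent set of each if and only if $|I|\le r_1(I)+r_2(I)$ for all subsets $I$. Such a partition can be found in polynomial time~\cite{edm}.

Let $Q$ be a simple biconnected graph. Its SPQR-tree~\cite{dt} decomposes it along separation pairs. We only use the following properties of a triconnected skeleton $R$ of this decomposition, with vertex set $Z\subseteq V(Q)$. Every component of $Q-Z$ has exactly two neighbors in $Z$, its \emph{poles}. Two vertices of $Z$ are adjacent in $R$ if and only if they are adjacent in $Q$ or are the poles of such a component. Moreover, if $Q$ has treewidth $w\ge3$, then some triconnected skeleton has treewidth at least $w$, since $Q$ is a subgraph of the graph obtained by gluing all skeletons along edges.

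For fixed $w$, one can test in linear time whether an $n$-vertex graph has treewidth at most $w$~\cite{bod}. If so, one can compute in linear time a rooted binary tree decomposition with $\Oh(n)$ bags, width at most $3w+2$ and depth $\Oh(\log n)$~\cite{bod,bh}.

\section{Reduction to Cores}
\label{sec:cores}

In this section we isolate the parts of $G$ that matter. Anti\'c et al.~\cite{antic} already decompose $G$ along edge cuts of size at most~2. We need a version that yields minimal pieces.

The \emph{defect} of a set $X\subseteq V$ is the even number $\df(X)=4|X|-2e(X)$. A \emph{core} is an inclusion-minimal nonempty set with defect at most~2. We identify it with the plane subgraph that it induces. Every nonempty proper subset of a core has defect at least~4.

\begin{lemma}\label{lem:cores}
The cores of $G$ are pairwise disjoint and can be computed in linear time. Every core $H$ is biconnected and 3-edge-connected. Either $H=G$ is 4-regular, or two vertices of $H$ have degree~3 in $H$ and all others have degree~4.
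\end{lemma}
\begin{proof}
Obtain $G^+$ by adding a vertex $\infty$ that is joined to every $v\in V$ by $4-\deg(v)$ edges. Then $\df(X)$ is the number of edges leaving $X$ in $G^+$. Like every cut function, it satisfies
\[\df(X\setminus Y)+\df(Y\setminus X)\le\df(X)+\df(Y).\]
Let $X$ be a core and suppose that a set $Y\subseteq V$ with $\df(Y)\le2$ contains some but not all of its vertices. Then $\df(X\setminus Y)\ge4$ and thus $\df(Y\setminus X)=0$. As $G$ is connected, $Y\setminus X$ is empty, which contradicts the minimality of $X$.

Hence $X$ is a 3-edge-connected class of $G^+$, that is, a maximal set not split by any cut with at most two edges. Conversely, a class that avoids $\infty$ and has defect at most~2 is a core. The classes are disjoint and can be computed in linear time~\cite{gi}.

Let $H=G[X]$. If $\df(X)=0$, then $H=G$ is 4-regular. If $\df(X)=2$, then $H$ has no vertex of degree~2, since deleting it would leave a set with defect~2. Thus $H$ has the claimed degrees.

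Every cut of $H$ has a side with at most one vertex of degree~3. This side has defect at least~4, so the cut has at least three edges. A cutvertex would yield a cut with at most two edges.
\end{proof}

An angle assignment of a core $H$ is \emph{admissible} if every vertex with degree~3 in $H$ and degree~4 in $G$ gives its free angle to the corner that contains its fourth edge. There are at most nine admissible assignments. They are precisely those induced by angle assignments of $G$, and they can be chosen independently for different cores. We call $H$ \emph{coverable} if its edge set is the union of two sets, each balanced for some admissible assignment.

\begin{lemma}\label{lem:reduction}
We have $\un(G)\le2$ if and only if every core of $G$ is coverable.
\end{lemma}
\begin{proof}
A cycle in a core $H$ has the same angles in $G$ and in $H$, so it is balanced in $G$ if and only if it is balanced in $H$. This shows necessity, and it shows sufficiency if $G$ is a core. Otherwise all cores have defect~2. Contract each of them to a vertex. We claim that the resulting multigraph $G'$ is the union of two forests.

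Let $Y'$ be a nonempty vertex set of $G'$ with $j$ contracted vertices, and let $Y$ be its preimage. Then $4|Y'|-2e(Y')=\df(Y)+2j$, and we have to show that this is at least~4. This is clear for $j\ge2$. For $j=0$, the set $Y$ contains no core, so $\df(Y)\ge4$. For $j=1$, it could only fail if $\df(Y)=0$, that is, if $Y=V$ and $G$ is 4-regular. But then the complement of a core has defect~2 and contains a second core, contradicting $j=1$.

For $i\in\{1,2\}$, let $S_i$ consist of the $i$th forest of $G'$ and the $i$th balanced set of every core. Every cycle in $S_i$ lies within one core. Thus $S_i$ is balanced for an angle assignment of $G$ that induces the $i$th assignment of every core.
\end{proof}

\section{Spanning Covers and Good Cycles}
\label{sec:covers}

From now on, $H$ is a core with $n_H$ vertices and $Q$ is its dual. We call the vertices of $Q$ \emph{nodes}. The core has $2n_H-2+\eps$ edges, where $\eps\in\{1,2\}$ is its \emph{excess}. By Euler's formula,
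\begin{equation}\label{eq:count}
|E(Q)|=2|V(Q)|-2-\eps.
\end{equation}
We give two criteria for coverability. The first one is exact. It shows that we never need more cycles than the number of edges forces.

\begin{lemma}\label{lem:normal}
A core is coverable if and only if the edges of its dual can be partitioned into two spanning forests $F_1$ and $F_2$ such that, for some admissible assignments $\alpha_1$ and $\alpha_2$, every component of $F_i$ is neutral for $\alpha_i$.
\end{lemma}
\begin{proof}
Given such forests, the edges whose duals are not in $F_i$ form a balanced set by Lemma~\ref{lem:straight}. These two sets cover $H$.

Conversely, let $S_1$ and $S_2$ be balanced sets that cover $H$. We may assume that they are disjoint. After deleting any $\eps$ edges, $H$ is the union of two forests with $2n_H-2$ edges in total. Hence $H$ has two edge-disjoint spanning trees $T_1$ and $T_2$. Choose them such that $|T_1\cap S_1|+|T_2\cap S_2|$ is maximum.

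Let $L_i=S_i\setminus(T_1\cup T_2)$. For $e\in L_i$, the cycle in $T_i+e$ is contained in $S_i$, as otherwise we could exchange an edge of $T_i\setminus S_i$ for $e$. Every cycle in $S_i'=T_i\cup L_i$ is a symmetric difference of these cycles, so it is contained in $S_i$. Thus $S_1'$ and $S_2'$ partition $E(H)$ into balanced, connected spanning subgraphs. Then $F_i=(E(H)\setminus S_i')^\star$ is a forest, and its components are neutral by Lemma~\ref{lem:straight}.
\end{proof}

The second criterion is only sufficient, but it does not mention spanning trees. A cycle $C$ in $H$ is \emph{good} if it is balanced for an admissible assignment and $H-E(C)$ is connected.

\begin{lemma}\label{lem:complete}
A core with two edge-disjoint good cycles is coverable.
\end{lemma}
\begin{proof}
Let $C_1$ and $C_2$ be the cycles and let $E'$ be the set of all other edges. Let $M_i$ be the graphic matroid of $H/E(C_i)$ restricted to $E'$, with rank function $r_i$. If $E'$ can be partitioned into sets $I_i$ that are independent in $M_i$, then $C_i$ is the only cycle in $E(C_i)\cup I_i$, and we are done. So it suffices to show $|I|\le r_1(I)+r_2(I)$ for all $I\subseteq E'$.

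Suppose that $(V(H),I)$ has $k$ components, of which $m_i$ meet $C_i$. Then $r_i(I)=n_H-k+m_i-|C_i|$. For the vertex set $Y$ of a component, let $c_i(Y)=|Y\cap V(C_i)|$ and let $j(Y)$ be the number of indices $i$ with $c_i(Y)>0$. Summing over all components gives
\[r_1(I)+r_2(I)=\sum_Y\bigl(2|Y|-c_1(Y)-c_2(Y)-2+j(Y)\bigr).\]
Let $z(Y)$ be the number of edges of $E'$ leaving $Y$ plus the number of vertices of degree~3 in $Y$. Counting degrees shows that $Y$ induces exactly $2|Y|-c_1(Y)-c_2(Y)-z(Y)/2$ edges of $E'$. In particular, $z(Y)$ is even. It remains to show $z(Y)\ge4-2j(Y)$.

This is trivial for $j(Y)=2$. Otherwise $Y$ is a proper subset of $V(H)$. If $j(Y)=0$, then $z(Y)=\df(Y)\ge4$. If $Y$ meets only one cycle, say $C_1$, then some edge of the connected graph $H-E(C_1)$ leaves $Y$. This edge belongs to $E'$, so $z(Y)\ge2$.
\end{proof}

\section{Cores with Large Treewidth}
\label{sec:large}

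The goal of this section is the following theorem. We make no attempt to optimize the constant.

\begin{theorem}\label{thm:large}
If the dual of a core has treewidth greater than $920$, then the core has two edge-disjoint good cycles and is therefore coverable.
\end{theorem}

We work in the dual $Q$. By Lemma~\ref{lem:cores}, it is simple and biconnected. It has minimum degree at least~3, since $H$ is simple. Its faces are quadrangles, except for at most two triangles.

A node is \emph{exceptional} if it is the outer face of $H$ or is incident to a vertex of degree~3 in $H$. There are at most seven exceptional nodes, and we call all others \emph{ordinary}. An ordinary node $h$ has charge $4-\deg(h)$ in every angle assignment, and all faces of $Q$ at $h$ are quadrangles. It is \emph{small} if it has degree~3 and \emph{large} otherwise.

\begin{lemma}\label{lem:sparse}
Every subgraph of $Q$ with $k\ge2$ nodes has at most $2k-3$ edges. The subgraph induced by the small nodes has treewidth at most~4.
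\end{lemma}
\begin{proof}
For the first claim it suffices to consider a connected subgraph with $k\ge3$ nodes and $m$ edges. Each of its faces of odd length contains a triangular face of $Q$. Hence all but two of its faces have length at least~4, and $2m\ge4(m-k+2)-2$. This gives $m\le2k-3$.

Now let $Y$ be a connected set of small nodes and let $N=|V(Q)|$. The graph $Q-Y$ is nonempty and thus has at most $2(N-|Y|)-2$ edges. By~\eqref{eq:count}, it has at least $2N-4-3|Y|+e(Y)$ edges. Hence $e(Y)\le|Y|+2$. So $Q[Y]$ is a tree plus at most three edges, and its treewidth is at most~4.
\end{proof}

\subsection{Pockets and Beads}

Let $\{f,g\}$ be a separation pair of $Q$. A component of $Q-\{f,g\}$ that consists of ordinary nodes is a \emph{pocket} with \emph{poles} $f$ and $g$. A pocket is a \emph{bead} if it consists of six small nodes $s,u,m,m',v,t$ whose incident edges are
\[
fs,\ fm,\ ft,\qquad gs,\ gm',\ gt,\qquad su,\ um,\ um',\ mv,\ m'v,\ vt.
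\]
This definition is symmetric in the two poles. In $H$, a bead is an octahedron with one vertex split in two.

\begin{lemma}\label{lem:bead}
The poles of a pocket have degree at least~4. Every pocket without a large node is a bead.
\end{lemma}
\begin{proof}
Let $K$ be a pocket with poles $f$ and $g$, and let $B$ be the subgraph formed by the edges with an endpoint in $K$. As $B$ is a split component of the biconnected plane graph $Q$, one of its faces contains the rest of $Q$. The boundary of this face consists of two $f$--$g$ paths. Each of them, together with an $f$--$g$ path outside $B$, bounds a face of $Q$.

These two faces of $Q$, and all remaining faces of $B$, are incident to $K$ and thus are quadrangles. It follows that $B$ is bipartite and that the two paths have the same length, which is 2 or~3. If it were~3, then the edge $fg$ would complete both quadrangles and would be the only edge outside $B$. This is impossible for a separation pair.

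So the two quadrangles are $fsgs'$ and $ftgt'$ with $s,t\in K$ and $s',t'\notin K$. Since no node has degree~2, we have $s\ne t$ and $s'\ne t'$. Thus both poles have degree at least~4.

Now assume that all nodes of $K$ have degree~3. Let $u\in K$ be the third neighbor of $s$, and let $fsum$ and $gsum'$ be the two faces at the edge $su$. As $B$ is bipartite, $m$ and $m'$ lie in $K$. They are distinct, since $u$ does not have degree~2. Let $mum'v$ be the third face at $u$. Then $v$ is not a pole, as otherwise $m$ or $m'$ would have degree~2.

The third faces at $m$ and $m'$ are $fmvt_1$ and $gm'vt_2$. Since $v$ has degree~3, we have $t_1=t_2$, and this node of $K$ has the neighbors $v$, $f$ and $g$. We have now found all neighbors of these six nodes, so they form $K$, and $K$ is a bead.
\end{proof}

In particular, every bead is a connected component of the subgraph induced by the small nodes. Hence distinct beads are disjoint.

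\subsection{A Good Cycle Around a Face}

Let $h$ be an ordinary node with neighbors $x_1,\dots,x_k$ in cyclic order, and let $hx_iy_ix_{i+1}$ be the faces of $Q$ at $h$. The closed walk $x_1,y_1,\dots,x_k,y_k$ is the \emph{link} of $h$.

Suppose that a node $z$ occurs more than once in the link. Its occurrences cut the link into nonempty \emph{segments}. Any two occurrences define a Jordan curve through $h$ and $z$ that otherwise runs inside faces or along the edge $hz$. Hence different segments lie in different components of $Q-\{h,z\}$.

A bead with poles $h$ and $z$ contributes the subwalk $z,s,u,m,v,t,z$ to the link, where we name its nodes such that $m$ is adjacent to $h$. Its nodes do not occur anywhere else in the link. Replacing each such subwalk by the single node $z$ yields the \emph{reduced link}.

We call $h$ \emph{plain} if, for every node $z$ that occurs more than once in the link, at most one component of $Q-\{h,z\}$ is not a bead. Then at most one segment of $z$ survives the reduction. Thus \emph{no node occurs twice in the reduced link of a plain node}.

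A \emph{candidate} is a plain large node with at most four neighbors that are not small.

\begin{lemma}\label{lem:candidate}
For every candidate $h$ there is a good cycle whose interior consists of $h$ and small nodes. Each of these small nodes is adjacent to $h$ or lies in a bead with pole $h$.
\end{lemma}
\begin{proof}
In this proof we only consider beads with pole $h$. Choose a set $U$ of four neighbors of $h$ that contains all neighbors that are not small. If $h$ has neighbors outside the beads, we choose $U$ to contain at least one of them. This is possible because all nodes in beads are small.

Let $D$ consist of $h$ and its $\deg(h)-4$ neighbors outside $U$. For every bead with $s,m,t\in D$, remove $m$ from $D$ and add $u$ instead. Since $h$ has charge $4-\deg(h)$ and small nodes have charge~1, the set $D$ is neutral. Let $\Gamma$ be the set of edges of $Q$ with exactly one endpoint in $D$. We first show that $\Gamma$ contains no cycle.

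Consider a bead with second pole $z$. By Lemma~\ref{lem:bead}, $z$ is not small, so $z\notin D$. If we replaced $m$ by $u$, then the edges of $\Gamma$ at the bead form the two paths $s,z,t,v$ and $h,m,u,m'$. Otherwise they consist of a proper subset of the cycle $z,s,u,m,v,t$ and of pendant edges from $h$ to $U$. In both cases they contain neither a cycle nor an $h$--$z$ path. Hence no cycle in $\Gamma$ enters a bead.

Now consider the neighbors of $h$ outside the beads. If such a neighbor is in $D$, it is small, so it is adjacent only to $h$ and to two nodes $y_i$ of the reduced link. The second poles of the beads are also nodes $y_i$ of the reduced link. As the reduced link repeats no node, none of these $y_i$ is a neighbor of $h$.

Consequently, a node of $U$ outside the beads has no neighbor in $D$ other than $h$, and its edge to $h$ is pendant in $\Gamma$. All remaining edges of $\Gamma$ lie on the reduced link. They do not form a cycle, because they miss the two edges of the reduced link at a node of $U$. Thus $\Gamma$ is a forest.

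The same inspection shows that $Q[D]$ is a tree: its edges join $h$ to its neighbors in $D$, and $s$ to $u$ in the beads where we replaced $m$. Gluing the faces in $D$ along the corresponding edges of $H$ yields a polygon. Its boundary is a closed trail $C$ in $H$ with $E(C)^\star=\Gamma$. If $C$ visited a vertex twice, it would contain all four edges at this vertex, and their duals would form a cycle in $\Gamma$. So $C$ is a cycle.

The set $D$ is one side of $C$ and does not contain the outer face, so it is the interior. Hence $C$ is balanced. Since $\Gamma$ is a forest, $H-E(C)$ is connected.
\end{proof}

A first application shows that a large node inside a pocket always yields a good cycle.

\begin{lemma}\label{lem:pocket}
If a pocket contains a large node, then it contains the interior of a good cycle.
\end{lemma}
\begin{proof}
We may assume that the pocket $K$ is inclusion-minimal among the pockets containing a large node. Let $f$ and $g$ be its poles and let $L$ be the set of its large nodes.

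We first find a node $h\in L$ with at most four neighbors in $L\cup\{f,g\}$. This is trivial if $|L|=1$. Otherwise, by Lemma~\ref{lem:sparse}, the numbers of such neighbors sum over $L$ to at most
\[e(L)+e(L\cup\{f,g\})\le(2|L|-3)+(2|L|+1)<4|L|.\]
So $h$ exists, and all its other neighbors are small.

To see that $h$ is plain, let $z$ occur more than once in its link. The only faces at $K$ that contain a node outside $K\cup\{f,g\}$ are the quadrangles $fsgs'$ and $ftgt'$ from the proof of Lemma~\ref{lem:bead}, and $h$ lies on at most one of them. Hence $z\in K\cup\{f,g\}$.

Every component of $Q-\{f,g\}$ is adjacent to both poles. Thus all nodes outside $K\cup\{z\}$ lie in a single component of $Q-\{h,z\}$. The other components are pockets properly contained in $K$. By the minimality of $K$ and Lemma~\ref{lem:bead}, they are beads.

So $h$ is a candidate. The interior of the cycle from Lemma~\ref{lem:candidate} is connected and avoids the poles, which are not small. Hence it lies in $K$.
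\end{proof}

\subsection{Two Edge-Disjoint Good Cycles}

We can now prove the main result of this section. Note that if two cycles share an edge, then their interiors intersect or are adjacent in $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $R$ be a triconnected skeleton of $Q$ with treewidth at least $921$, and let $Z$ be its node set. Every component of $Q-Z$ without an exceptional node is a pocket. If two of these pockets contain a large node, then Lemma~\ref{lem:pocket} yields two good cycles with disjoint, nonadjacent interiors, and we are done. So assume that at most one of them does.

\emph{Mark} the exceptional nodes in $Z$ and the poles of all components of $Q-Z$ that are not beads. By Lemma~\ref{lem:bead}, the set $M$ of marked nodes has size at most $2\cdot7+2=16$. Let $\Lambda$ be the set of unmarked large nodes in $Z$.

The nodes of $R-(\Lambda\cup M)$ are small and unmarked, so none of them is a pole of a component of $Q-Z$. Thus $R-(\Lambda\cup M)$ is a subgraph of $Q$, and its treewidth is at most~4 by Lemma~\ref{lem:sparse}. This implies $|\Lambda|\ge921-16-4=901$.

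We claim that every $h\in\Lambda$ is plain. Let $z$ occur more than once in its link, so that $Q-\{h,z\}$ is disconnected. The graph $R-h$ is biconnected, so it stays connected when we delete one node or one edge. Hence $Z\setminus\{h,z\}$ lies in a single component of $Q-\{h,z\}$. Let $K'$ be any other component. It is adjacent to both $h$ and $z$.

If $z\notin Z$, then $K'$ and $z$ lie in the same component of $Q-Z$, and $h$ is one of its poles. Since $h$ is unmarked, this component is a bead. But the nodes of a bead occur at most once in the link of its pole, a contradiction. So $z\in Z$. Then $K'$ is itself a component of $Q-Z$ with pole $h$, and hence a bead. This proves the claim.

Every neighbor of a node in $\Lambda$ is small or belongs to $\Lambda\cup M$. By Lemma~\ref{lem:sparse}, the numbers of neighbors in $\Lambda\cup M$ sum over $\Lambda$ to at most
\[e(\Lambda)+e(\Lambda\cup M)\le4|\Lambda|+26.\]
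Therefore at least $(|\Lambda|-26)/5\ge175$ nodes of $\Lambda$ are candidates. Take $175$ of them together with their cycles from Lemma~\ref{lem:candidate}. Assume for a contradiction that any two of these cycles share an edge.

Let $h$ and $h'$ be two of the candidates. The interiors of their cycles contain nodes $d$ and $d'$, respectively, that are equal or adjacent. We show that $h$ and $h'$ are joined by a \emph{short path}, meaning a path with at most two inner nodes, all of them small.

If $d$ lies in a bead with pole $h$, then $d'$ lies in this bead or is one of its poles. In both cases $h'$ is the second pole, and $h,s,h'$ is a short path. The case that $d'$ lies in a bead with pole $h'$ is symmetric. Otherwise $d$ and $d'$ are equal or adjacent to $h$ and $h'$, respectively, and they yield a short path.

Choose one short path for each of the $\binom{175}{2}=15225$ pairs. A small node has degree~3. So it is an inner node of at most $3$ short paths with one inner node and of at most $12$ with two. Hence every chosen path shares an inner node with at most $28$ others, and we can greedily select $15225/29=525$ internally disjoint ones. They form a subdivision of a simple planar graph with $175$ vertices and $525>3\cdot175-6$ edges, which is impossible.

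Thus there are two edge-disjoint good cycles, and $H$ is coverable by Lemma~\ref{lem:complete}.
\end{proof}

A triconnected graph $G$ has no core other than possibly itself, and its dual is triconnected. In this case the proof applies with $R=Q$, and only the exceptional nodes are marked. Since it only needs $|\Lambda|\ge901$, we obtain the following.

\begin{corollary}
Every triconnected plane 4-graph with at least $908$ non-triangular faces has unbent number at most~2.
\end{corollary}

\section{Computing the Unbent Number}
\label{sec:algo}

It remains to handle the cores not covered by Theorem~\ref{thm:large} and to assemble the algorithm.

\subsection{Cores with Bounded Treewidth}

Balance is not a finite-state property, since charges can add up to values linear in the size of the core. By Lemma~\ref{lem:normal}, however, we only have to keep track of $\eps$ such sums.

\begin{lemma}\label{lem:dp}
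Let $H$ be a core with excess $\eps$ whose dual has treewidth at most $920$. One can decide in $\Oh(n_H^{\eps}\log^2n_H)$ time whether $H$ is coverable.
\end{lemma}
\begin{proof}
We try all of the constantly many choices of admissible assignments $\alpha_1,\alpha_2$ and of integers $k_1,k_2\ge0$ with $k_1+k_2=\eps$. A \emph{labeled partition} consists of a partition of $E(Q)$ into spanning forests $F_1,F_2$ and of surjective maps $\ell_i\colon V(Q)\to\{0,\dots,k_i\}$ such that the endpoints of each edge of $F_i$ have the same label under $\ell_i$.

By~\eqref{eq:count}, the two forests have $\eps+2$ components in total. This equals the number of label classes, so the classes of $\ell_i$ are exactly the components of $F_i$. Since all charges sum to~0, the class with label~0 is neutral whenever the others are. By Lemma~\ref{lem:normal}, we thus have to decide whether some labeled partition makes all $\eps$ sums
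\[\sum_{f\colon\ell_i(f)=j}q_{\alpha_i}(f),\qquad i\in\{1,2\},\quad 1\le j\le k_i,\]
equal to~0.

Take a binary tree decomposition of $Q$ with constant width and depth $\Oh(\log n_H)$ as in Section~\ref{sec:tools}. We process it bottom up, and we account for each node and each edge of $Q$ at the topmost bag that contains it. The \emph{state} of a partial solution at a bag consists of the labels of the nodes in the bag, the set of labels used so far, and the two partitions of the bag into the components of the partial forests. There are $\Oh(1)$ states. They determine whether partial solutions can be combined without conflicting labels and without closing a cycle.

For each bag $b$ and each state we store the set of all vectors of partial sums that can be attained. Let $W_b$ be 1 plus the sum of $\deg(f)+6$ over the nodes $f$ accounted for in the subtree of $b$. Since $|q_{\alpha_i}(f)|\le\deg(f)+6$, the stored sets are subsets of $\{-W_b,\dots,W_b\}^\eps$.

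Each set at $b$ is a union of $\Oh(1)$ translates of sumsets of sets stored at its children. It can thus be computed in $\Oh(W_b^\eps\log n_H)$ time with the fast Fourier transform. On each level of the decomposition, the values $W_b$ sum to $\Oh(n_H)$. This gives the claimed running time. We accept if, at the root, the zero vector is attained in a state in which all labels are used.
\end{proof}

\subsection{General Graphs}

Combining the previous results yields our main theorem.

\begin{theorem}
The unbent number of a plane 4-graph with $n$ vertices can be computed in $\Oh(n^2\log^2n)$ time. A smallest unbent collection can be constructed in polynomial time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:straight}, we have $\un(G)=1$ if and only if the free angles can be distributed such that every face has charge~0. This is a flow problem between vertices and faces with $\Oh(n)$ arcs and $\Oh(n)$ units of flow. Augmenting paths solve it in $\Oh(n^2)$ time.

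Otherwise we compute the cores using Lemma~\ref{lem:cores}. For each core we test in linear time whether its dual has treewidth at most $920$. If not, the core is coverable by Theorem~\ref{thm:large}. If so, we apply Lemma~\ref{lem:dp}. As the cores are disjoint, this takes $\Oh(n^2\log^2n)$ time in total. By Lemma~\ref{lem:reduction}, we have $\un(G)=2$ if all cores are coverable. Otherwise $\un(G)=3$, and Anti\'c et al.~\cite{antic} construct three suitable drawings in polynomial time.

It remains to construct two drawings if $\un(G)=2$. For a core handled by Lemma~\ref{lem:dp}, we obtain a cover by tracing back the dynamic program. For every other core we apply the construction of Lemma~\ref{lem:candidate} to all candidates. By the proof of Theorem~\ref{thm:large}, two of the resulting cycles are edge-disjoint. Matroid partitioning extends them to a cover as in Lemma~\ref{lem:complete}, and it also provides the two forests in Lemma~\ref{lem:reduction}. Finally, Lemma~\ref{lem:straight} turns each of the two balanced sets into a drawing.
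\end{proof}

\section{Conclusion}

We showed that the unbent number of a plane 4-graph can be computed in polynomial time, in contrast to the $\mathcal{NP}$-hard problem of minimizing the total number of bends in an unbent collection. Three drawings are needed exactly if some core is not coverable, and the dual of such a core has bounded treewidth. As a graph, such a core then has bounded treewidth too, since the treewidths of a plane graph and its dual differ by at most one~\cite{bmt}.

Our treewidth bound makes the constants in the running time very large, so the algorithm settles the complexity of the problem but is not practical. It would be interesting to know whether there are only finitely many non-coverable cores. An explicit list would give a simple linear-time test for whether two drawings suffice.

\end{document}
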